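\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}

\title{Partitioning a highly connected tournament: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Gir\~ao and Letzter that strong connectivity $c\cdot kt$ suffices to partition a tournament into $t$ strongly $k$-connected sub-tournaments. The proof uses one application of Menger's theorem and one random colouring, and gives $c=800$. It shows, more generally, that every strongly $800m$-connected tournament has a cyclically ordered partition into $m$ parts in which any $\ell$ consecutive parts together induce a strongly $\ell$-connected tournament.
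\end{abstract}

\section{Introduction}

A graph whose connectivity is large enough in terms of $k$ can be split into two $k$-connected induced subgraphs, as Hajnal \cite{Hajnal} and Thomassen \cite{Thomassen} showed in 1983. This paper is about the corresponding statement for tournaments.

Call a digraph \emph{strongly $k$-connected} if it has more than $k$ vertices and, whenever fewer than $k$ of them are deleted, each remaining vertex can reach every other one along a directed path. Let $f_t(k_1,\dots,k_t)$ be the least $K$ for which every strongly $K$-connected tournament $T$ has a vertex partition $\{V_1,\dots,V_t\}$ with each $T[V_i]$ strongly $k_i$-connected. The question of whether this number exists is due to Thomassen (see \cite{Reid}).

The case $k_1=\dots=k_t=1$ was studied by Chen, Gould and Li \cite{CGL}. K\"uhn, Osthus and Townsend \cite{KOT} answered Thomassen's question in general, with the bound $f_t(k,\dots,k)=O(k^7t^4)$, which Kang and Kim \cite{KK} later improved. It was conjectured in \cite{KOT} that $O(kt)$ suffices, and Gir\~ao and Letzter \cite{GL} proved this conjecture. Our purpose is to give a short proof of their theorem.

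\begin{theorem}\label{thm:main}
Let $k$ and $t$ be positive integers. Every strongly $800kt$-connected tournament $T$ has a vertex partition $\{V_1,\dots,V_t\}$ in which each $T[V_i]$ is strongly $k$-connected.\footnote{The definition stated in \cite{GL} allows the deletion of $k$ vertices rather than $k-1$. Applying Theorem~\ref{thm:main} with $k+1$ in place of $k$ gives that version, with constant $1600$.}
\end{theorem}

The closest earlier work is a recent preprint of Jian, Gao and Zhou \cite{JGZ}, which contains a second proof of the linear bound. They show that $f_t(k_1,\dots,k_t)\le 100(k_1+\dots+k_t+1)$. Their constant is better than ours. They also treat digraphs with few missing edges at each vertex, and they make the edges between the parts form a highly connected digraph (for two parts see also Qi \cite{Qi}). We do not pursue these extensions.

The proofs in \cite{GL} and \cite{JGZ} both construct almost dominating sets and join them by paths. Both then have to stop the paths from using up the neighbours of other vertices. In \cite{GL} this takes several rounds of deterministic and random deletion. In \cite{JGZ} the vertices are labelled using Egerv\'ary's weighted matching theorem, and long paths are rerouted through a second family of paths. Both proofs end by allocating the vertices that are left over. Our proof needs no dominating sets, labelling or second family of paths, and it leaves no vertices over. It also yields the following stronger statement, in which one partition serves all sequences $k_1,\dots,k_t$ with a given sum.

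\begin{theorem}\label{thm:cyclic}
Let $m$ be a positive integer. Every strongly $800m$-connected tournament $T$ has a vertex partition $\{U_i: i\in\Z_m\}$ such that $T[U_i\cup U_{i+1}\cup\dots\cup U_{i+\ell-1}]$ is strongly $\ell$-connected for all $i\in\Z_m$ and $\ell\in[m]$.
\end{theorem}

Theorem~\ref{thm:main} follows by taking $m=kt$ and merging the parts in consecutive groups of $k$. Groups of unequal sizes give $f_t(k_1,\dots,k_t)\le 800(k_1+\dots+k_t)$.

Section~\ref{sec:overview} outlines the argument and the origins of its ingredients, and Section~\ref{sec:prelims} collects some elementary tools. Theorem~\ref{thm:cyclic} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} lists open problems. From now on paths are directed, disjoint paths have no common vertex, and \emph{$k$-connected} stands for strongly $k$-connected.

\section{Overview of proof}\label{sec:overview}

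Let $q=2m$. We first find disjoint paths $P_i$, for $i\in\Z_q$, leading from vertices of small out-degree to vertices of large out-degree (Section~\ref{sec:paths}). Let $W$ be the set of vertices that they miss. Given the first vertex $b$ of one of the paths, we order the other vertices so that each of them either sends an edge to $b$ or has $\Omega(q)$ earlier out-neighbours in $W$ (Section~\ref{sec:order}). Last vertices are treated symmetrically.

Next we give $P_i$ colour $i$ and colour $W$ at random (Section~\ref{sec:random}). Consider the union of $\ell$ colour classes. With probability at least $1-3^{-\ell}$, every vertex in it that needs earlier neighbours keeps at least $\ell$ of them. Deleting fewer than $\ell$ vertices then leaves some $P_i$ intact. Every surviving vertex can still reach the start of $P_i$ and can be reached from its end, so the union is $\ell$-connected.

Finally, as $\sum_{\ell\ge1}3^{-\ell}=1/2$, in some colouring there are $m$ colours $x$ such that \emph{every} interval of $\Z_q$ starting at $x$ succeeds. Cutting $\Z_q$ just before these colours gives the partition (Section~\ref{sec:cut}).

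Several of the ingredients are known. Routing all connections through paths between the two extremes of the degree sequence goes back to K\"uhn, Lapinskas, Osthus and Patel \cite{KLOP} and to \cite{KOT}. Controlling the neighbourhoods of path vertices by minimising the total length is an idea from \cite{GL}. Jian, Gao and Zhou \cite{JGZ} select paths using Proposition~\ref{prop:halving}, use a common out-neighbourhood like our set $G$, and sum tail bounds in order of degree (their Lemma~2.7) to get estimates independent of $|T|$. Inequality \eqref{eq:king} is a form of the `nearly in-dominating vertex' lemma of Zhou, Bang-Jensen and Yan \cite{ZBY}, and vertex orderings of a similar kind are used by Kang, Kim, Kim and Suh \cite{KKKS}.

The saving comes mainly from two places. In Section~\ref{sec:paths}, one spare starting vertex and a greedy ordering allow us to take the paths $P_i$ directly from a single minimal family. The cutting argument of Section~\ref{sec:cut}, which to our knowledge is new in this setting, replaces the allocation of leftover vertices.

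\section{Notation and preliminaries}\label{sec:prelims}

We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhoods of $v$, and $d^+(v)$ and $d^-(v)$ for their sizes. In a $k$-connected digraph all these degrees are at least $k$. The only theorem that we quote is Menger's, in the following form: if $A$ and $B$ are sets of at least $k$ vertices each in a $k$-connected digraph, then there are $k$ disjoint paths from $B$ to $A$.

\begin{proposition}\label{prop:degree}
Let $d$ be a positive integer. A tournament on more than $2d$ vertices has a vertex of out-degree at least $d$ and a vertex of in-degree at least $d$. Hence any tournament has at most $2d$ vertices of in-degree less than $d$.
\end{proposition}

\begin{proof}
On $n$ vertices the average out- and in-degrees are $(n-1)/2$. For the second statement, apply the first to the sub-tournament induced by the vertices in question.
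\end{proof}

The next statement is \cite[Lemma 2.6]{JGZ}. It is also known in fair division (see \cite[Section 4]{GHIMS}). We include the standard proof.

\begin{proposition}\label{prop:halving}
Let $Q_1,\dots,Q_s$ be pairwise disjoint finite sets, and let $S_1,\dots,S_h$ be finite sets. One can choose at least $(s-h)/2$ of the sets $Q_j$ so that their union contains at most half of each $S_i$.
\end{proposition}

\begin{proof}
Put $a_{ij}=|S_i\cap Q_j|$. The points $x\in[-1,1]^s$ with $\sum_j a_{ij}x_j=0$ for all $i\in[h]$ form a polytope, which contains $0$. Let $x$ be a vertex of it. As there are only $h$ equations, at least $s-h$ coordinates of $x$ are $\pm1$. Replacing $x$ by $-x$ if necessary, the set $J=\{j:x_j=1\}$ has size at least $(s-h)/2$. For each $i$ we have $2\sum_{j\in J}a_{ij}\le\sum_j(1+x_j)a_{ij}=\sum_j a_{ij}\le|S_i|$.
\end{proof}

We also need a crude binomial tail bound. If $X$ contains each element of a set $S$ independently with probability $p$, and $\ell$ is a positive integer, then Markov's inequality for $2^{-|S\cap X|}$ gives
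\begin{equation}\label{eq:tail}
\Pr\big[\,|S\cap X|<\ell\,\big]\le 2^{\ell-1}(1-p/2)^{|S|}.
\end{equation}

\section{The proof}\label{sec:proof}

Throughout this section $q=2m$, and $T$ is a $400q$-connected tournament on vertex set $V$.

\subsection{Building paths}\label{sec:paths}

We start by choosing the paths. They come with a division of the vertices into three kinds: those in $C$ lose few out-neighbours to the paths, those in $D$ have many common out-neighbours in $C$, and those in $F$ are few.

\begin{proposition}\label{prop:paths}
There are disjoint paths $P_i$, for $i\in\Z_q$, each with at least two vertices, and disjoint sets $C,D,F$ with union $V$, such that the following hold for $W=V\sm\bigcup_i V(P_i)$.
\begin{enumerate}[label=\rm(P\arabic*)]
\item\label{P:small} $|F|\le330q$, and each $P_i$ has at most four vertices in $F$.
\item\label{P:degree} If $b$ is the first vertex of some $P_i$, then $d^+(v)\ge d^+(b)$ for all $v\in C$.
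\item\label{P:C} $C\subseteq W$, and $N^+(v)\subseteq W\cup F$ for all $v\in C$.
\item\label{P:D} Some set $G\subseteq C$ of size at least $70q$ satisfies $G\subseteq N^+(v)$ for all $v\in D$.
\item\label{P:F} $F$ can be ordered so that every $v\in F$ has at least $16q$ out-neighbours in $W$ that either lie outside $F$ or precede $v$.
\end{enumerate}
Moreover, if all edges of $T$ are reversed, then the same holds for the reversals of the paths $P_i$, with suitable sets $C',D',F'$.
\end{proposition}

\begin{proof}
List the vertices in non-decreasing order of out-degree. Let $B$ consist of the first $82q+1$ of them and $A$ of the last $82q+1$; these sets are disjoint since $|V|>400q$. By Menger's theorem there is a family $\Q$ of $82q$ disjoint paths from $B$ to $A$. Choose $\Q$ to cover as few vertices as possible. Then each path meets $B$ only in its first vertex, so exactly one vertex $r\in B$ is uncovered.

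Let $F$ consist of $r$ and the first four vertices of each path in $\Q$ (all its vertices, if it has fewer). Then $B\subseteq F$ and $|F|\le330q$, so every vertex has at least $70q$ out-neighbours outside $F$. Define
\[
G=N^+(r)\sm F,\qquad C=G\cup\bigcup_{g\in G}\big(N^+(g)\sm F\big),\qquad D=V\sm(C\cup F).
\]
The paths $P_i$ will be chosen from $\Q$. Whichever we choose, \ref{P:small} and \ref{P:degree} hold. So does \ref{P:D}, because a vertex of $D$ lies outside $G$ and has no in-neighbour in $G$.

For \ref{P:C}, let $x\notin F$ be a vertex of $C$ or an out-neighbour of one. There is a path from $r$ to $x$ with at most three edges that meets $F$ only in $r$. Suppose that $\Q$ covers a vertex of this path, and let $y$ be the first such vertex. Since $y\notin F$, at least four vertices precede $y$ on its path in $\Q$. We can replace them by the at most three uncovered vertices that precede $y$ on the path from $r$, contradicting the minimality of $\Q$. Thus $x$ is uncovered, and \ref{P:C} holds for any choice of the paths $P_i$.

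For \ref{P:F}, order $F$ from the back. While more than $40q$ vertices are unplaced, use Proposition~\ref{prop:degree} to pick one with at least $20q$ unplaced out-neighbours in $F$, and put it in the last vacant position. The set $H$ of the remaining $40q$ vertices goes at the front, in any order. Each vertex of $F\sm H$ has at least $20q$ earlier out-neighbours, and any $q$ paths of $\Q$ cover at most $4q$ of these. So only the vertices of $H$ restrict our choice of paths.

Reversing all edges exchanges the roles of $A$ and $B$ and preserves the minimality of $\Q$. The construction above therefore gives sets $C',D',F',H'$ for the reversed tournament and the same family $\Q$. Apply Proposition~\ref{prop:halving} to the vertex sets of the $82q$ paths in $\Q$ and to the $80q$ sets
\[
N^+(v)\sm F\quad(v\in H),\qquad\qquad N^-(v)\sm F'\quad(v\in H').
\]
We obtain $q$ paths that leave at least $35q$ vertices of each of these sets uncovered. Taking them as the paths $P_i$ gives \ref{P:F} in both directions.
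\end{proof}

Fix paths and sets as in Proposition~\ref{prop:paths}.

\subsection{Many earlier neighbours}\label{sec:order}

We now find an ordering that leads every vertex towards the start of a given path.

\begin{proposition}\label{prop:order}
Let $b$ be the first vertex of some $P_i$, and let $N=N^+(b)$. There is an ordering of $V\sm\{b\}$ with the following properties, where $O(v)$ denotes the set of out-neighbours of $v$ that lie in $W$ and precede $v$.
\begin{enumerate}[label=\rm(O\arabic*)]
\item\label{O:common} Some set of $16q$ vertices of $W$ is contained in $O(v)$ for all $v\in N\cap D$.
\item\label{O:large} $|O(v)|\ge16q$ for all $v\in N\sm D$.
\item\label{O:count} For every integer $j\ge0$, at most $25j$ vertices $v\in N\sm D$ have $|O(v)|\le j$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $v\in N\cap C$, let $M(v)=N^+(v)\cap N^-(b)\cap W$. Suppose that $v$ has in-degree $d$ in $T[N]$. It has at least $|N|$ out-neighbours by \ref{P:degree}, and only $|N|-1-d$ of them lie in $N\cup\{b\}$. So more than $d$ lie in $N^-(b)$. By \ref{P:small} and \ref{P:C}, at most $4q$ of these are outside $W$, whence $d<|M(v)|+4q$. Proposition~\ref{prop:degree}, applied to $T[N]$, now shows that for every integer $j\ge0$,
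\begin{equation}\label{eq:king}
\big|\{v\in N\cap C:|M(v)|\le j\}\big|\le 2j+8q.
\end{equation}
In particular, the set $E=\{v\in N\cap C:|M(v)|\le16q\}$ has size at most $40q$. Order $V\sm\{b\}$ in five consecutive blocks,
\[
N^-(b),\qquad (N\cap C)\sm E,\qquad N\cap D,\qquad E,\qquad N\cap F,
\]
ordering the last block as in \ref{P:F} and the others arbitrarily. We check \ref{O:common} and \ref{O:large} block by block.
\begin{itemize}
\item If $v\in(N\cap C)\sm E$, then $O(v)$ contains $M(v)$, which has size greater than $16q$.
\item If $v\in N\cap D$, then $O(v)$ contains $G\sm E$, by \ref{P:D} and since $G\sm E$ is a subset of $W$ lying in the first two blocks. This set has size at least $30q$.
\item If $v\in E$, then by \ref{P:C} the set $O(v)$ contains $N^+(v)\sm(E\cup F)$, which has size at least $400q-40q-330q=30q$.
\item If $v\in N\cap F$, then $|O(v)|\ge16q$ by \ref{P:F}.
\end{itemize}
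By \ref{O:large}, we need to check \ref{O:count} only for $j\ge16q$. Every $v\in N\sm D$ either lies in $F$, or lies in $C$ and satisfies $M(v)\subseteq O(v)$. So by \eqref{eq:king} at most $330q+2j+8q\le25j$ of these vertices have $|O(v)|\le j$.
\end{proof}

\subsection{Many connected unions of colour classes}\label{sec:random}

For $i\in\Z_q$, give the vertices of $P_i$ colour $i$. Give each vertex of $W$ a colour from $\Z_q$, uniformly and independently. For $I\subseteq\Z_q$, let $X(I)$ be the set of vertices whose colour is in $I$.

\begin{proposition}\label{prop:random}
If $|I|=\ell\ge1$, then $T[X(I)]$ is $\ell$-connected with probability at least $1-3^{-\ell}$.
\end{proposition}

\begin{proof}
Write $X=X(I)$, $p=\ell/q$, $\theta=1-p/2$ and $\eps=2^{\ell-1}\theta^{16q}$, so that $\eps\le2^{\ell-1}e^{-8\ell}$. Let $b$ be the first vertex of a path $P_i$ with $i\in I$, and take $N$ and the sets $O(v)$ from Proposition~\ref{prop:order}; they do not depend on the colouring. Say that $b$ \emph{fails} if some $v\in N\cap X$ has $|O(v)\cap X|<\ell$. We bound the probability of this using \eqref{eq:tail}, according to where $v$ lies.
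\begin{itemize}
\item The vertices of $D$ contribute at most $\eps$ altogether, by \ref{O:common}.
\item A vertex of $X$ outside $D\cup W$ lies in $F$ and on one of the $\ell$ paths with colour in $I$. There are at most $4\ell$ such vertices, and by \ref{O:large} they contribute at most $4\ell\eps$.
\item A vertex $v\in(N\cap W)\sm D$ lies in $X$ with probability $p$, independently of $O(v)\cap X$. List these vertices in non-decreasing order of $|O(v)|$ and split the list into batches of $25$ (the last may be smaller). By \ref{O:large} and \ref{O:count}, the vertices of the $j$th batch have $|O(v)|\ge\max\{j,16q\}$. The total contribution is thus at most
\[
25p\cdot2^{\ell-1}\sum_{j\ge1}\theta^{\max\{j,16q\}}\le25p\Big(16q+\frac2p\Big)\eps=(400\ell+50)\eps.
\]
\end{itemize}
Hence $b$ fails with probability at most $455\ell\eps$. Define failure of the last vertex of $P_i$ in the same way in the reversed tournament; the same bound applies. The probability that one of the $2\ell$ ends of the paths $P_i$ with $i\in I$ fails is at most
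\[
910\ell^2\eps\le455\ell^2(2e^{-8})^{\ell}\le(910e^{-8})^{\ell}\le3^{-\ell},
\]
using $\ell^2\le455^{\ell-1}$ and $e^8>2730$.

Suppose that no end fails, and let $Z\subseteq X$ have size less than $\ell$. Some $P_i$ with $i\in I$ avoids $Z$; say it runs from $b$ to $a$. Every vertex of $N^+(b)\cap X$ has an out-neighbour in $X\sm Z$ that precedes it in the ordering for $b$. Following such edges, we eventually arrive in $N^-(b)$. Thus every vertex of $X\sm Z$ can reach $b$ in $T[X\sm Z]$. Symmetrically, $a$ can reach every vertex of $T[X\sm Z]$, and $b$ reaches $a$ along $P_i$. As $|X|\ge2\ell>\ell$, this shows that $T[X]$ is $\ell$-connected.
\end{proof}

\subsection{Partition into intervals}\label{sec:cut}

It remains to decide which colours to put together.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Call $x\in\Z_q$ \emph{good} if $X(\{x,x+1,\dots,x+\ell-1\})$ induces an $\ell$-connected tournament for every $\ell\in[q]$. By Proposition~\ref{prop:random}, each $x$ is good with probability at least $1-\sum_{\ell\ge1}3^{-\ell}=1/2$. So we may fix a colouring with at least $q/2=m$ good elements.

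Choose $m$ good elements and cut the cycle $\Z_q$ immediately before each of them. This divides $\Z_q$ into intervals $I_i$, for $i\in\Z_m$, indexed in cyclic order. The sets $U_i=X(I_i)$ partition $V$. The union of any $\ell$ consecutive intervals is an interval that starts at a good element and has some length $\ell'\ge\ell$. The corresponding vertices therefore induce a tournament that is $\ell'$-connected, and hence $\ell$-connected.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The constants above were chosen to keep the calculations short. We have no reason to think that $800$, or even the smaller constant in \cite{JGZ}, is close to the truth.

\begin{question}
What is the least $c$ such that $f_t(k_1,\dots,k_t)\le c\,(k_1+\dots+k_t)$ always holds? Does Theorem~\ref{thm:cyclic} hold with the same constant?
\end{question}

Our argument loses a constant factor in every part, even when one $k_i$ is much larger than the rest. It therefore does not settle the following possibility, which is raised in \cite{GL}.

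\begin{question}
Is there a constant $c$ such that $f_2(k_1,k_2)\le k_1+ck_2$ whenever $k_1\ge k_2$?
\end{question}

\end{document}
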